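\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathbf G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\pagestyle{plain}

\title{On the collapse of the Bousfield--Kan spectral sequence for Kac-Moody groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
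The cohomology of the classifying space of a Kac-Moody group of rank $n$ is computed by a Bousfield--Kan spectral sequence, which Kitchloo showed to collapse at non-torsion primes $q\geq (n+1)/2$. We remove the rank from this bound. At a non-torsion prime $q$ the spectral sequence collapses, without additive extensions, whenever the Dynkin diagram has no \emph{connected} subdiagram of finite type with $2q-1$ nodes. This covers every prime that is not the order of an element of the Weyl group, and it gives an integral splitting for right-angled Kac-Moody groups. For an arbitrary diagram we show that the rows below $2q(2q-1)$ split off.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The classifying space $BK$ of a Kac-Moody group is a homotopy colimit of classifying spaces $BK_J$ of compact Lie groups, one for each subdiagram $J$ of finite type in the Dynkin diagram \cite{Ki1}. The resulting Bousfield--Kan spectral sequence \cite{BK} begins with the higher limits of the functor $H^*(BK_J)$. When it collapses and splits, the computation of $H^*(BK)$ becomes a problem in algebra.

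Let $q$ be a prime at which the spaces $BK_J$ have no torsion. Using unstable Adams operations, Kitchloo \cite{Ki2} proved that the length of a nonzero $q$-local differential is congruent to $1$ modulo $2q-2$. He deduced that the spectral sequence collapses and splits if the diagram has at most $2q-1$ nodes. In \cite{Ki3} he extended the collapse to families such as $E_n$, which are obtained by attaching a long tail to a small diagram. Both arguments work because there are too few columns to hold a differential of length $2q-1$. Rational computations have been made by Zhao, Gao and Ruan \cite{ZGR}, and mod $q$ computations in rank three by Ruan and Zhao \cite{RZ}.

We prove a collapse theorem that contains those of \cite{Ki2,Ki3} and puts no bound on the number of columns. Only the connected subdiagrams of finite type are required to be small. We have not been able to remove this last requirement; see remark \ref{open}.

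The Adams operations grade the chains on $BK_J$ by weights in $\Z/(q-1)$. Our method is to lift these to integer weights, naturally in $J$. For connected $J$ this is a problem in obstruction theory. For disconnected $J$ we take the tensor product of the solutions for the components, so that no obstruction arises however large $J$ is. The difficulty is that $K_J$ is not a product over the components of $J$, since they share a torus. We therefore work with the derived groups, and record the torus by the action of an exterior algebra.

Several ingredients are borrowed. That purity of weights implies formality goes back to Deligne and Sullivan, and the version with torsion coefficients, valid in a range, is due to Cirici and Horel \cite{CH}. The description of torus actions by exterior algebras is that of \cite{GKM,Fr}. The tensor product step is analogous to the formality of Davis--Januszkiewicz spaces \cite{NR}. As in \cite{F,Ki2,Ki3}, the Adams operations come from a theorem of Friedlander and Mislin \cite{FM}.

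The results are stated in Section \ref{back}. Section \ref{adams} constructs chain complexes with weights modulo $q-1$, and Section \ref{model} lifts the weights. Section \ref{BKSS} draws the consequences for the spectral sequence.

\section{Background and Statement of results} \label{back}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable. Let $K$ be the unitary form of its Kac-Moody group, with maximal torus $T$ and Weyl group $W=\langle r_i\rangle_{i\in I}$ \cite{Ku}. The simple coroots $h_j$, $j\in I$, are part of a basis $\{h_j\}_{j\in\hat I}$ of the cocharacter lattice of $T$. We write $a_{ji}=\alpha_i(h_j)$ for all $j\in \hat I$ and $i\in I$, where the $\alpha_i$ are the simple roots, and we let $\omega_j\in H^2(BT)$ be the dual basis. The size of $\hat I$ plays no role, so the conventions of \cite{Ki2} and \cite{Ki3} are both allowed.

Distinct nodes $i,j\in I$ are \emph{adjacent} if $a_{ij}\neq 0$, and connectedness of subsets of $I$ refers to this graph. A subset $J$ is \emph{spherical} if $W_J=\langle r_j\rangle_{j\in J}$ is finite. In that case the Levi factor $K_J\supseteq T$ is a compact connected Lie group with Weyl group $W_J$. Let $\cS$ be the poset of spherical subsets. The equivalence $BK\simeq\hocolim_{J\in\cS}BK_J$ of \cite{Ki1} gives, for any coefficient group $U$, the spectral sequence
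\begin{equation}\label{ss}
E_2^{i,j}={\lim_{J\in \cS}}^i\, H^j(BK_J;U)\ \Rightarrow\ H^{i+j}(BK;U).
\end{equation}

Call $q$ a \emph{non-torsion prime} if $H^*(BK_J;\Z)$ is free of $q$-torsion for every $J\in\cS$. By Borel \cite{B}, every $q\geq 7$ is a non-torsion prime. So is $5$ if there is no subdiagram $E_8$, so is $3$ if there is no $F_4$ or $E_6$, and so is $2$ if there is no $G_2$, $B_3$ or $D_4$.

\begin{defn}
A node is \emph{essential} if it belongs to a minimal non-spherical subset of $I$. We denote by $\rho(A)$ the largest number of essential nodes in a connected spherical subset.
\end{defn}

In particular, $\rho(A)$ is at most the largest rank of a connected subdiagram of finite type. The main result is the following.

\begin{thm}\label{T1}
Let $q$ be a non-torsion prime and let $U$ be a $\Z_{(q)}$-module.

(a) If $\rho(A)\leq 2q-2$, then \eqref{ss} collapses at $E_2$ and the filtration of its abutment splits:
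\[ H^m(BK;U)\ \cong \bigoplus_{i+j=m}{\lim}^i\, H^j(BK_J;U). \]

(b) For every $A$, no nonzero differential of \eqref{ss} starts or ends in a row $j<2q(2q-1)$, and the terms $E_2^{i,j}$ in these rows split off from $H^*(BK;U)$.
\end{thm}

A spherical subset has at most $|I|-1$ essential nodes, so (a) contains the range $2q\geq |I|+1$ of \cite[Corollary 2.3]{Ki2}. In the families of \cite{Ki3}, the essential nodes lie in a fixed diagram with $n_0$ nodes, so (a) also contains the range $2q\geq n_0+1$ obtained there.

The next statement was known to follow from the collapse of \eqref{ss} \cite[Corollaries 2.4 and 2.5]{Ki2}, apart from the splitting. It now holds in every rank.

\begin{corr}\label{C1}
Suppose that $W$ has no element of order $q$. Then, with coefficients in $\Z_{(q)}$, both \eqref{ss} and the Serre spectral sequence of $BT\to BN(T)\to BW$ collapse, and
\[ H^m(BK;\Z_{(q)})\ \cong \bigoplus_{i+j=m}H^i(W;H^j(BT;\Z_{(q)})). \]
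The restriction $H^*(BK;\Z_{(q)})\to H^*(BT;\Z_{(q)})^W$ is onto, and its kernel is the nilradical.
\end{corr}

Theorem \ref{T1} applies at $q=2$ as well, so it also has integral consequences.

\begin{corr}\label{C2}
Suppose that $\rho(A)\leq 2$ and that all connected spherical subsets have type $A$ or $C$. Then the conclusion of theorem \ref{T1}(a) holds for every abelian group $U$. This applies whenever $a_{ij}a_{ji}\notin\{1,3\}$ for all $i\neq j$, and in particular whenever $W$ is right-angled.
\end{corr}

\begin{remark}
These spectral sequences can be arbitrarily wide. Let $\Delta$ be any finite flag complex with vertex set $I$. For $i\neq j$, put $a_{ij}=0$ if $\{i,j\}\in\Delta$ and $a_{ij}=-2q$ otherwise. Then $\rho(A)\leq1$, the spherical subsets are the faces of $\Delta$, and $H^*(BK_J;\F_q)=\F_q[\omega_j^2,\ \omega_i : j\in J,\ i\notin J]$. The monomial $\prod_{i\in I}\omega_i$ spans a summand of this functor concentrated at $J=\varnothing$. It contributes $\tilde H^{i-1}(\Delta;\F_q)$ to the $i$-th column.
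\end{remark}

\begin{remark}
The hypothesis on torsion cannot be dropped. Claim \ref{example} gives a matrix with $\rho(A)=2$ for which $d_2\neq0$ at the prime $2$.
\end{remark}

\begin{remark}\label{open}
One would like to know whether \eqref{ss} collapses at every non-torsion prime, with no condition on $A$. We neither prove nor disprove this. Part (b) settles it in a range of degrees. By part (a), a counterexample must contain a connected spherical subset with $2q-1$ essential nodes. For affine diagrams $\rho(A)=|I|-1$, so there only part (b) goes beyond \cite{Ki2}.
\end{remark}

\section{Chains with Adams weights} \label{adams}

In this section and the next, $q$ is a non-torsion prime and $R=\Z/q^e$ for some $e\geq1$. We write $C_*$ for normalized chains with coefficients in $R$, and we use the Koszul sign rule throughout.

For $J\in\cS$, let $\G_J$ be the pinned simply connected Chevalley group over $\Z$ of type $J$. The torus $\mathbb G_m^I$ acts on $\G_J$ through the adjoint torus $\mathbb G_m^J$, with the $i$-th factor scaling the root subgroup of $\alpha_i$. The inclusions $\G_J\subseteq\G_L$ are equivariant. Conjugation by $h_j(t)$ is the action of $a_j(t):=(t^{a_{ji}})_{i\in I}$. For $J\subseteq L\subseteq\hat I$, put
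\[ \G_{J,L}=\G_J\rtimes\prod_{j\in L-J}h_j(\mathbb G_m), \]
and let $K_{J,L}$ be its compact form. Thus $K_{J,\hat I}=K_J$. As a space, $K_{J,L}$ is the product of $K_{J,J}$ and a torus. By \cite{B}, therefore, $H^*(BK_{J,L};\Z_{(q)})$ is free and evenly graded.

\begin{claim}\label{cube}
Let $L_0\subsetneq L\subseteq L'\subseteq\hat I$ with $L$ spherical, and take coefficients in $\Z_{(q)}$ or $R$. The complex
\[ 0\to H^*(BK_{L,L'})\to\bigoplus_{|L-J|=1}H^*(BK_{J,L'})\to\cdots\to H^*(BK_{L_0,L'}) \]
of the cube $L_0\subseteq J\subseteq L$ is split exact, and the last map has free cokernel. If $L_0=\varnothing$, this cokernel vanishes below degree $2\ell(w_L)$, where $w_L$ is the longest element of $W_L$. Moreover, restriction from $BK_{L,L'}$ to its maximal torus is split injective.
\end{claim}

\begin{proof}
For $w\in W_L$ let $J(w)=\{j\in L:\ell(wr_j)>\ell(w)\}$. The Schubert classes with $J\subseteq J(w)$ form a basis of $H^*(K_L/K_J)\subseteq H^*(K_L/T)$ \cite{BGG}. The Serre spectral sequence of $K_L/K_J\to BK_{J,L'}\to BK_{L,L'}$ collapses by parity. So we may extend the Schubert class of $w$ to a class $\sigma_w$ on $BK_{J(w),L'}$, with $\sigma_1=1$. By Leray--Hirsch,
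\[ H^*(BK_{J,L'})=\bigoplus_{w\,:\,J\subseteq J(w)}H^*(BK_{L,L'})\,\sigma_w, \]
naturally in $J$. The summand of $w$ is constant on the face $L_0\subseteq J\subseteq J(w)$ and zero elsewhere. Its complex is contractible unless $J(w)=L_0$. Finally, $J(w)=\varnothing$ only for $w=w_L$.
\end{proof}

Choose a prime $p\neq q$ that generates $(\Z/q)^\times$, and let $k=\overline{\F}_p$. We use the following result of Friedlander and Mislin \cite[Theorem 1.4 and Proposition 2.3]{FM}; see also \cite{F} and \cite[Section 5]{Ki3}. For a split reductive group $\G$ over $\Z$, there is a zigzag of quasi-isomorphisms
\begin{equation}\label{FM}
C^*(B\G(k);R)\simeq C^*(B\G(\C);R),
\end{equation}
where $\G(k)$ is discrete and $\G(\C)$ has its analytic topology. The zigzag consists of the comparison maps for the \'etale cochains of $B\G$ over $k$, over the Witt vectors of $k$, and over $\C$. It is therefore natural for homomorphisms defined over $\Z$.

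Let $\mu\cong\Q_q/\Z_q$ be the group of $q$-power roots of unity in $k$. The subgroup $\prod_{l\neq q}\Z_l$ of $\mathrm{Gal}(k/\F_p)$ acts on $\mu$ through a surjection onto the group $\Psi\subset\Z_q^\times$ of $(q-1)$-th roots of unity. Let $\Pi$ be the kernel of this surjection, and put
\[ C(J)=C_*(B\G_J(k))^{\Pi}. \]
The groups $\Psi$ and $\mu^I$ act on $C(J)$. Every $R[\Psi]$-module is the sum of the eigenspaces on which $\zeta\in\Psi$ acts by $\zeta^r$, for $r\in\Z/(q-1)$. We call $r$ the \emph{Adams weight}.

By \eqref{FM} and claim \ref{cube}, $H_*(B\G_J(k))$ is a quotient of the homology of the subgroup $\prod_{j\in J}h_j(\mu)$. Hence $\Pi$ and $(k^\times)^I$ act trivially on it, and its part of degree $2r$ has Adams weight $r$. The orbits of $\Pi$ on simplices are finite of order prime to $q$. Averaging then shows that $C(J)\subseteq C_*(B\G_J(k))$ is a quasi-isomorphism.

We now describe the structure that recovers the groups $\G_{J,L}$ from the groups $\G_J$. Let $\Lambda_J$ be the exterior algebra over $R$ on generators $x_i$, $i\in J$, of degree $1$ and weight $1$. We regard a $\Lambda_J$-module as a $\Lambda_I$-module on which the other generators act by zero. For $j\in\hat I$, put
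\[ \xi_j=\sum_{i\in I}a_{ji}\,x_i . \]
For a finite set $D$, let $\Gamma_D$ be the free $R$-module on symbols $u^{\mathbf r}$, $\mathbf r\in\mathbb N^D$, of degree $2|\mathbf r|$ and weight $|\mathbf r|$. Symbols with a negative index are understood to be zero.

\begin{defn}
A \emph{system} $M$ consists of dg $\Lambda_J$-modules $M(J)$, together with $\Lambda_I$-linear maps $m_j^r:M(J)\to M(J\cup j)$ of degree $2r$, for $j\notin J$ and $r\geq0$, such that
\[ \partial m_j^r-m_j^r\partial=\xi_j\,m_j^{r-1},\qquad m_j^rm_l^s=m_l^sm_j^r. \]
\end{defn}

For now, $J$ and $J\cup j$ range over all spherical subsets. Given $J\subseteq L\subseteq\hat I$, define the dg $\Lambda_I$-module
\[ M(J;L)=\Gamma_{L-J}\otimes M(J),\qquad \partial(u^{\mathbf r}\otimes a)=u^{\mathbf r}\otimes\partial a+\sum_{j\in L-J}u^{\mathbf r-\mathbf e_j}\otimes\xi_ja . \]
The map $M(J;L)\to M(J\cup j;L)$ deletes the index $r_j$ and applies $m_j^{r_j}$. The two axioms say that this makes $J\mapsto M(J;L)$ a strictly commutative diagram of dg modules.

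Write $J\perp J'$ if $J$ and $J'$ are disjoint and no node of $J$ is adjacent to a node of $J'$.

\begin{claim}\label{Z}
There is a system $Z$, graded by Adams weights so that $x_i$ and $m_j^r$ have weights $1$ and $r$, with the following properties.

(i) For each $L\subseteq\hat I$ there are quasi-isomorphisms $Z(J;L)\to C_*(B\G_{J,L}(k))$, natural in $J$.

(ii) The homology of $Z(J)$ is free and evenly graded, and $H_{2r}(Z(J))$ has Adams weight $r$.

(iii) $Z(\varnothing)=R$, and for $J\perp J'$ there are products $Z(J)\otimes Z(J')\to Z(J\cup J')$. They are unital, associative and graded commutative maps of dg $\Lambda_J\otimes\Lambda_{J'}$-modules. They preserve Adams weights and induce isomorphisms $H_*Z(J)\otimes H_*Z(J')\cong H_*Z(J\cup J')$. If $(J\cup j)\perp J'$, then $m_j^r(ab)=m_j^r(a)\,b$.
\end{claim}

\begin{proof}
\emph{The modules.} Let $\TT$ be the simplicial abelian group associated to the complex $\Q_q\to\mu$ in degrees $1$ and $0$, with $\Psi$ acting by multiplication. Then $\TT\simeq B\Z_q$ and $\TT/\mu=B\Q_q$. Under the shuffle product, $\cA=C_*(\TT)$ is an augmented commutative dg algebra in which odd elements square to zero. It is degreewise free over $\cA_0=R[\mu]$, and $R\otimes_{R[\mu]}\cA\simeq R$. Its homology is exterior on a class of degree one, which we represent by a cycle $x$ of Adams weight one. This gives a map of dg algebras $\Lambda_J\to\cA_J:=\cA^{\otimes J}$. Define
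\[ Z(J)=\Hom_{R[\mu^J]}(\cA_J,C(J)). \]
The group $\Psi$ acts by conjugation, and $\cA_I$ acts through the augmentation $\cA_I\to\cA_J$.

Evaluation at $1$ is a surjection $Z(J)\to C(J)$, and we check that it is a quasi-isomorphism. Its kernel is $\Hom_{R[\mu^J]}(N,C(J))$, where $N=\cA_J/R[\mu^J]$. This $N$ is a bounded below complex of free $R[\mu^J]$-modules, and $R\otimes_{R[\mu^J]}N$ is contractible. So $\Hom(N,-)$ is acyclic on trivial modules. Since $\mu^J$ acts trivially on $H_*C(J)$, it is acyclic on each truncation $\tau_{\leq n}C(J)$. It is then acyclic on $C(J)$, which is the limit of this tower of surjections. This proves (ii).

\emph{The operators.} Let $E\mu$ be the contractible simplicial group with $n$-simplices $\mu^{n+1}$, and let $\cE=C_*(E\mu)$. Consider the simplicial map $E\mu\times B\G_J(k)\to B\G_{J,J\cup j}(k)$ given by
\begin{equation}\label{act}
(t_0,\dots,t_n),\,[g_1|\cdots|g_n]\ \longmapsto\ [\,h_j(t_0)g_1h_j(t_1)^{-1}|\cdots|h_j(t_{n-1})g_nh_j(t_n)^{-1}].
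\end{equation}
If $J\cup j$ is spherical, then \eqref{act} and the shuffle map give a chain map $\cE\otimes C(J)\to C(J\cup j)$, written $\epsilon\cdot_jc$. It is $\Psi$-equivariant, it is $\mu^I$-equivariant in $c$, and $(t\epsilon)\cdot_jc=\epsilon\cdot_j(a_j(t)c)$ for $t\in\mu$. The operators for different $j$ graded commute, because the $h_j$ commute.

Composing with $\epsilon\cdot_j$ and with $\cA_{J\cup j}\to\cA_J$ gives an $\cA_I$-linear map $Z(J)\to Z(J\cup j)$. We thus obtain chain maps $P_j\otimes Z(J)\to Z(J\cup j)$, where
\[ P_j=\cE\otimes_{R[\mu]}\cA_{I(j)},\qquad I(j)=\{i\in I: a_{ji}\neq0\}, \]
and $\mu$ acts on $\cA_{I(j)}$ through $a_j$. The algebra $P_j$ is defined for every $j\in\hat I$. Chains on simplicial abelian groups, and their tensor products, have natural divided powers $\gamma_r$ in positive even degrees, and $\partial\gamma_r(v)=\partial v\cdot\gamma_{r-1}(v)$ \cite{C}.

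Now $P=\cE\otimes_{R[\mu]}\cA$ is quasi-isomorphic to $R$, so $x=\partial v$ for some $v\in P$. Let $\bar v$ be the image of $v$ in $\cE\otimes_{R[\mu]}R=C_*(B\mu)$. Filter $P$ by the degree in $\cE$. In the resulting spectral sequence, $d^2:H_{2r}(B\mu)\to H_{2r-2}(B\mu)\otimes x$ is an isomorphism for $r\geq1$, and it takes $\gamma_r(\bar v)$ to $\gamma_{r-1}(\bar v)\otimes x$. Hence the classes $\gamma_r(\bar v)$ form a basis of $H_*(B\mu)$.

The homomorphism $\TT\to\TT^{I(j)}$, $s\mapsto(a_{ji}s)_i$, followed by the Alexander--Whitney map, induces a chain map $P\to P_j$ over $C_*(B\mu)$. It takes $x$ to a cycle of $\cA_{I(j)}$ homologous to $\xi_j$. Correct the image of $v$ by a chain of $\cA_{I(j)}$, and take the component of Adams weight one. This yields $v_j\in P_j$ with $\partial v_j=\xi_j$, whose image in $C_*(B\mu)$ is the weight one component of $\bar v$. We may assume that $v$ has weight one, so that this image is $\bar v$. Let $m_j^r$ be the action of $\gamma_r(v_j)$. The axioms of a system follow, and $m_j^r$ has Adams weight $r$.

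\emph{The comparison.} Put $D=L-J$ and consider
\[ Z(J;L)\to\cE^{\otimes D}\otimes_{R[\mu^D]}Z(J)\to\cE^{\otimes D}\otimes_{R[\mu^D]}C(J)\to C_*(B\G_{J,L}(k)). \]
The first map sends $u^{\mathbf r}\otimes a$ to $\prod_j\gamma_{r_j}(v_j)\cdot a$, with the factors in $\cA_I$ acting on $a$. Filter by the degree in $\Gamma_D$ and in $\cE^{\otimes D}$. On $E^2$-terms we get the isomorphism $\Gamma_D\otimes H_*Z(J)\to H_*(B\mu^D)\otimes H_*Z(J)$, so the first map is a quasi-isomorphism. The second is evaluation at $1$, and is also a quasi-isomorphism.

The third map applies \eqref{act} for all $j\in D$. That formula identifies $E\mu^D\times_{\mu^D}B\G_J(k)$ with $B(\G_J(k)\rtimes\mu^D)$. Enlarging $\mu^D$ to $(k^\times)^D$ does not change the homology, since $\mu\subset k^\times$ is an $R$-homology isomorphism and the torus acts trivially on $H_*(B\G_J(k))$. The composite is natural in $J$, because $\epsilon\cdot_j$ commutes with $\cA_I$ and with evaluation. This proves (i).

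\emph{The products.} If $J\perp J'$, then $\G_{J\cup J'}=\G_J\times\G_{J'}$. Define $ab$ to be $a\otimes b:\cA_J\otimes\cA_{J'}\to C(J)\otimes C(J')$ followed by the shuffle map. If $(J\cup j)\perp J'$, then \eqref{act} changes only the first factor, and $I(j)$ is disjoint from $J'$. So (iii) follows from the associativity and commutativity of the shuffle map and the K\"unneth theorem.
\end{proof}

\section{The weighted model} \label{model}

Fix a subset $I_0\subseteq I$. Let $\cS'\subseteq\cS$ consist of those $J\supseteq I_0$ for which each component of $J$ has at most $2q-2$ nodes outside $I_0$. A diagram of complexes is \emph{formal} if it is isomorphic to its (co)homology in the derived category of diagrams. This section proves:

\begin{thm}\label{formal}
The diagram $J\mapsto C^*(BK_J;\Z_{(q)})$ is formal on $\cS'$.
\end{thm}

Call a spherical subset $J$ \emph{admissible} if it contains every node of $I_0$ adjacent to one of its nodes, and each of its components has at most $2q-2$ nodes outside $I_0$. The members of $\cS'$ are admissible. Write $J\preceq L$ if $J\subseteq L$ and $L-J$ is disjoint from $I_0$. If $L$ is admissible, then so is every $J\preceq L$, and so is every union of components of $L$. In this section, systems are defined on admissible subsets only, and the operators $m_j^r$ only for $j\notin I_0$.

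A complex is \emph{weighted} if it is a direct sum of subcomplexes indexed by weights in $\Z$. We require $x_i$ and $m_j^r$ to have weights $1$ and $r$. Reducing weights modulo $q-1$ defines Adams weights. An element of degree $d$ and weight $r$ has \emph{defect} $d-2r$. A weighted complex is \emph{pure} if all of its homology has defect zero.

\begin{claim}\label{M}
There is a weighted system $M$ of pure complexes, and a map of systems $\phi:M\to Z$ that preserves Adams weights and is a quasi-isomorphism at every admissible subset.
\end{claim}

\begin{proof}
We construct $M(L)$, the operators with target $M(L)$, and $\phi_L$ by induction on $|L|$. The following two conditions are part of the induction.

(1) If $L=J\cup J'$ with $J\perp J'$, then $M(L)=M(J)\otimes M(J')$. Each $m_j^r$ acts on the factor containing $j$, and $\phi(a\otimes b)=\phi(a)\phi(b)$.

(2) There are non-negatively graded free $R$-submodules $V(J)\subseteq M(J)$ for which the operators give an isomorphism of graded modules
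\[ \bigoplus_{J\preceq L}\Gamma_{L-J}\otimes V(J)\ \cong\ M(L). \]

Note that once $M(J)$ has been constructed, filtering by the degree in $\Gamma_{L-J}$ shows that $M(J;L)$ is pure and that $M(J;L)\to Z(J;L)$ is a quasi-isomorphism.

\emph{Disconnected subsets.} Put $M(\varnothing)=V(\varnothing)=R$. If $L$ is disconnected, let $M(L)$ and $V(L)$ be the tensor products over the components of $L$, and define the operators and $\phi_L$ by (1). By claim \ref{Z}(iii), $\phi_L$ commutes with the operators. By the K\"unneth theorem, $M(L)$ is pure and $\phi_L$ is a quasi-isomorphism. Condition (2) is inherited from the components.

\emph{Connected subsets.} Let $L$ be connected, and put $n=|L-I_0|\leq 2q-2$. Let $\Omega=\Lambda_L\otimes\Gamma_L$ be the Koszul resolution of $R$, with $\partial u^{\mathbf r}=\sum_i x_iu^{\mathbf r-\mathbf e_i}$. Its $\Lambda_L$-basis $\{u^{\mathbf r}\}$ has defect zero. All choices below are made homogeneous, for the weight in $M$ and for the Adams weight in $Z$.

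If $n=0$, give $H_{2r}Z(L)$ weight $r$, and put $M(L)=V(L)=\Omega\otimes H_*Z(L)$. Define $\phi_L$ on $1\otimes H_*Z(L)$ by choosing representing cycles. It extends over the remaining basis elements by induction on $|\mathbf r|$, because $Z(L)$ has no odd homology.

Suppose that $n\geq1$. Put $Y=\colim_{J\prec L}M(J;L)$, and let $f:Y\to Z(L)$ be the map of dg $\Lambda_L$-modules induced by $\phi$. By (2), as graded modules,
\[ M(J;L)=\bigoplus_{J'\preceq J}\Gamma_{L-J'}\otimes V(J'),\qquad Y=\bigoplus_{J'\prec L}\Gamma_{L-J'}\otimes V(J'). \]
Let $Y_s$ be the sum of the $M(J;L)$ over $J\prec L$ with $|L-J|=s+1$. The sequence
\[ 0\to Y_{n-1}\to\cdots\to Y_0\to Y\to0 \]
is exact, since the summand of $J'$ occurs tensored with the augmented chain complex of the simplex on $L-J'$. Each $Y_s$ is pure, so in each weight the associated spectral sequence has a single row. Hence the part of $H_*Y$ of defect $s$ is the $s$-th homology of the complex $H_*(Y_\bullet)$.

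We compute this complex using claim \ref{Z}(i), \eqref{FM}, and the dual of claim \ref{cube} with $L_0=L\cap I_0$ and $L'=L$. If $n=1$, then $Y$ is pure and $f_*$ is onto with free kernel. If $n\geq2$, then $H_*Y$ is free and lies in defects $0$ and $n-1$, and $f_*$ maps the part of defect zero isomorphically onto $H_*Z(L)$.

The bound on $n$ is used only in the following observation:
\begin{equation}\label{gap}
\text{if } 2\leq n\leq 2q-2, \text{ then } H_{2r+n-1}Z(L) \text{ is zero in Adams weight } r.
\end{equation}
Indeed, the group vanishes if $n$ is even. If $n$ is odd, it has Adams weight $r+(n-1)/2$, and $0<(n-1)/2<q-1$. So for $n\geq 2$ the map $f_*$ kills the part of defect $n-1$. For every $n\geq 1$ we conclude that $f_*$ is onto, that $Q=\ker f_*$ is a free weighted submodule of defect $n-1$, and that $H_*Y/Q$ has defect zero.

Let $B=\Omega\otimes Q$. We construct a map $g:B\to Y$ of weighted dg $\Lambda_L$-modules, and a $\Lambda_L$-linear homotopy $\eta:B\to Z(L)$ with $fg=\partial\eta+\eta\partial$. For a basis element $b$ of $1\otimes Q$, let $g(b)$ be a representing cycle and let $\eta(b)$ bound $fg(b)$.

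Now proceed by induction on $|\mathbf r|$. Let $b$ be a basis element of $u^{\mathbf r}\otimes Q$, of weight $r$ and degree $2r+n-1$. The cycle $g(\partial b)$ satisfies $fg(\partial b)=\partial\eta(\partial b)$, so its class lies in $Q$. That class has defect $n-2$, and hence vanishes. Choose $y$ of weight $r$ with $\partial y=g(\partial b)$. Then $f(y)-\eta(\partial b)$ is a cycle of degree $2r+n-1$ and Adams weight $r$. If $n\geq2$, it is a boundary by \eqref{gap}. If $n=1$, we make it a boundary by adding a cycle of weight $r$ to $y$, which is possible because $Y$ is pure and $f_*$ is onto. Put $g(b)=y$, and choose $\eta(b)$ with $\partial\eta(b)=f(y)-\eta(\partial b)$.

Let $M(L)=Y\oplus\Sigma B$ be the mapping cone of $g$, with $V(L)=\Sigma B$ and $\phi_L=(f,\eta)$. Define $m_j^r(a)$, for $a\in M(L-j)$, to be the image in $Y$ of $u^r\otimes a\in M(L-j;L)$. The axioms of a system, the compatibility with $\phi$, and (2) all hold by the definition of $Y$. In homology $g$ is the inclusion of $Q$, so $H_*M(L)=H_*Y/Q$. Thus $M(L)$ is pure and $\phi_L$ is a quasi-isomorphism.
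\end{proof}

{\bf The proof of theorem \ref{formal}}

The diagram $J\mapsto M(J;\hat I)$ on $\cS'$ is the direct sum of its weight components. The component of weight $r$ has homology only in degree $2r$, so the diagram is formal. By claims \ref{M} and \ref{Z}(i), so is $J\mapsto C_*(B\G_{J,\hat I}(k))$. Dualizing and applying \eqref{FM}, we find that $J\mapsto C^*(BK_J;\Z/q^e)$ is formal for every $e$.

Write $X(J)=C^*(BK_J;\Z_{(q)})$ and $F^r(J)=H^{2r}(BK_J;\Z_{(q)})$. The diagram $X$ is formal if its Postnikov invariants
\[ \kappa_r\in\Hom\bigl(F^r[-2r],\,(\tau^{<2r}X)[1]\bigr) \]
all vanish. These morphism groups are finitely generated over $\Z_{(q)}$, because $\cS'$ is finite. The cohomology of $X$ is free, so truncation commutes with reduction modulo $q^e$. Hence $\kappa_r$ vanishes modulo $q^e$, and is therefore divisible by $q^e$, for every $e$. It follows that $\kappa_r=0$. \qed

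\section{The Bousfield--Kan spectral sequence} \label{BKSS}

We keep the notation $X$ and $F^r$, now for diagrams on all of $\cS$. Since the spaces $BK_J$ have finite type, \eqref{ss} is the spectral sequence of the homotopy limit of $X\otimes^{\mathbf L}U$. From $E_2$ on, it depends only on $X$ as an object of the derived category. A direct summand $F^r[-2r]$ of $X$ therefore splits off the row $2r$ from the spectral sequence and from its abutment.

{\bf The proof of theorem \ref{T1}}

For (a), let $I_0$ be the set of nodes that are not essential. If $J$ is spherical, then $J\cup I_0$ contains no minimal non-spherical subset, so it is spherical. Since $\rho(A)\leq2q-2$, the poset $\cS'$ consists of all spherical subsets containing $I_0$. Its inclusion in $\cS$ has the left adjoint $J\mapsto J\cup I_0$, and so is homotopy cofinal, as in \cite{Ki3}. We may thus compute \eqref{ss} over $\cS'$, where $X\simeq\bigoplus_rF^r[-2r]$ by theorem \ref{formal}.

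For (b), take $I_0=\varnothing$ and put $N=q(2q-1)$. For a diagram $Y$ on $\cS$, let
\[ \hat Y(L)=\holim_{J\in\cS',\,J\subseteq L}Y(J) \]
be the homotopy Kan extension of its restriction to $\cS'$. A spherical subset $L\notin\cS'$ contains a connected subset with $2q-1$ nodes. Each path in this tree supports a positive root, so $\ell(w_L)\geq\binom{2q}{2}=N$. Claim \ref{cube} then gives $F^r(L)\simeq\holim_{J\subsetneq L}F^r(J)$ for $r<N$. By induction on $L$, the map $F^r\to\hat F^r$ is an equivalence for $r<N$. It follows that $\tau^{<2N}X$ also agrees with its Kan extension.

Theorem \ref{formal} now provides a map
\[ X\longrightarrow\hat X\longrightarrow\bigoplus_{r<N}\hat F^r[-2r]\simeq\bigoplus_{r<N}F^r[-2r]. \]
Its restriction to $\tau^{<2N}X$ is an equivalence over $\cS'$, and hence over $\cS$. So $\bigoplus_{r<N}F^r[-2r]$ is a direct summand of $X$. \qed

{\bf The proof of corollary \ref{C1}}

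The orders of the finite groups $W_J$ are prime to $q$, so $q$ is a non-torsion prime. The order of an irreducible Weyl group of rank $n$ is divisible by $n!$. Hence $\rho(A)\leq q-1$, and theorem \ref{T1}(a) applies. By \cite[Corollary 2.5]{Ki2}, the $E_2$-term of \eqref{ss} is $H^i(W;H^j(BT;\Z_{(q)}))$, and the collapse of \eqref{ss} implies that of the Serre spectral sequence. By \cite[Corollary 2.4]{Ki2}, it also implies the assertion about the restriction map. \qed

{\bf The proof of corollary \ref{C2}}

Every prime $q$ is a non-torsion prime and satisfies $\rho(A)\leq2q-2$. The cofinal poset $\cS'$ used for theorem \ref{T1}(a) does not depend on $q$. On this poset, the Postnikov invariants of $J\mapsto C^*(BK_J;\Z)$ lie in finitely generated abelian groups and vanish at every prime. So they vanish, and the integral diagram is formal.

Every connected diagram of finite type with at least three nodes has an edge with $a_{ij}a_{ji}=1$. If the values $1$ and $3$ do not occur, the connected spherical subsets therefore have type $A_1$ or $C_2$. \qed

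{\bf A differential at a torsion prime}

Consider the nonsingular matrix
\[ A=\begin{pmatrix}2&-1&-2&0\\-3&2&0&-2\\-2&0&2&0\\0&-2&0&2\end{pmatrix}. \]
Its maximal spherical subsets are $\{1,2\}$, of type $G_2$, and $\{2,3\}$, $\{3,4\}$, $\{4,1\}$, of type $A_1\times A_1$. Thus $\rho(A)=2$.

\begin{claim}\label{example}
For this matrix, $d_2:E_2^{0,11}\to E_2^{2,10}$ is nonzero with coefficients in $\Z_{(2)}$ or $\F_2$.
\end{claim}

\begin{proof}
Let $S=H^*(BT;\F_2)=\F_2[\omega_1,\dots,\omega_4]$. The subring $S_i=H^*(BK_{\{i\}};\F_2)$ is generated by $\omega_i\cdot r_i\omega_i$ and the $\omega_j$ with $j\neq i$. For $i=1,2,3,4$, the first generator is $\omega_1^2+\omega_1\omega_2$, $\omega_2^2+\omega_1\omega_2$, $\omega_3^2$, $\omega_4^2$ respectively. Let $Y_{ij}$ be the homotopy pushout of $BK_{\{i\}}\leftarrow BT\to BK_{\{j\}}$. The Mayer--Vietoris map $\delta$ identifies $S/(S_i+S_j)$ with the odd part of $H^*(Y_{ij};\F_2)$.

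We have $K_{\{1,2\}}\cong G_2\times(S^1)^2$, and $H^*(BG_2;\F_2)=\F_2[w_4,w_6,w_7]$ with $w_7=Sq^1w_6$ \cite{MT}. Let $z$ be an integral lift of $w_7$. The map $Y_{12}\to BK_{\{1,2\}}$ is the sphere bundle of the adjoint representation of $G_2$, with fiber $S^{13}$. So $w_7$ is nonzero on $Y_{12}$. In degree six, $S/(S_1+S_2)$ is spanned by $\omega_1^2\omega_2$. Hence $w_7$ restricts to $\delta(\omega_1^2\omega_2)$.

The other spaces $BK_J$ have no odd cohomology, so $z\,\omega_3\omega_4$ extends by zero to an element of $E_2^{0,11}$. Only $d_2$ can be nonzero on it. Suppose that it survives to a class $c\in H^{11}(BK)$, and reduce $c$ modulo $2$.

The homotopy colimit over the subsets with $|J|\leq1$ is a union of four mapping cylinders along $BT$, and $c$ vanishes on their ends $BK_{\{i\}}$. So there are $y_1,\dots,y_4\in S$ of degree ten such that $c$ restricts to $\delta(y_i-y_j)$ on each $Y_{ij}$. This restriction is $\delta(\omega_1^2\omega_2\omega_3\omega_4)$ on $Y_{12}$, and it is zero on $Y_{23}$, $Y_{34}$ and $Y_{41}$. Summing around the cycle gives
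\[ \omega_1^2\omega_2\omega_3\omega_4\in S_1+S_2+S_3+S_4. \]
But the sum of the coefficients of $\omega_1^2\omega_2\omega_3\omega_4$ and $\omega_1\omega_2^2\omega_3\omega_4$ vanishes on every $S_i$. This is a contradiction.
\end{proof}

\end{document}
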